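\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}

\title{Enumeration schemes for permutations with $r$ copies of $1342$ or $2413$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $r$ the permutations containing exactly $r$ copies of $1342$ have an algebraic generating function, and that the same holds for $2413$. This establishes the Noonan--Zeilberger conjecture, in a stronger form, for ten of the twenty-four patterns of length four. We also show that in both cases the number of such permutations of length $n$ is asymptotic to a positive constant times $8^n n^{r-5/2}$. The proofs use enumeration schemes in which a stack of spacing vectors takes the place of a single one.
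\end{abstract}

\section{Introduction}

An enumeration scheme counts permutations by reading them from left to right and forgetting each letter once it no longer matters. Here we use this idea to determine the nature of the generating function for permutations with a prescribed number of copies of $1342$ or of $2413$.

A \emph{copy} of a pattern $\sigma$ in a permutation $\pi=\pi_1\cdots\pi_n$ is a subsequence order-isomorphic to $\sigma$. Let $s_n^{(r)}(\sigma)$ be the number of permutations of length $n$ with exactly $r$ copies of $\sigma$, let $s_n(\sigma)=s_n^{(0)}(\sigma)$, and put
\[
 F_{\sigma,r}(t)=\sum_{n\ge0}s_n^{(r)}(\sigma)\,t^n .
\]
These numbers do not change when $\sigma$ is reversed, complemented or inverted. The symmetry class of $1342$ has eight members, among them $1423$, and that of $2413$ has two. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. The coefficients of an algebraic power series are always P-recursive.

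Noonan and Zeilberger \cite{NZ} conjectured in 1996 that $s_n^{(r)}(\sigma)$ is P-recursive for all $\sigma$ and $r$, and likewise for finite sets of patterns. Garrabrant and Pak \cite{GP} refuted the version for sets. As Vatter points out in \cite{VatterProblems}, their construction does not decide the question for any single pattern. On the positive side, B\'ona \cite{Bona132} proved that $F_{132,r}$ is algebraic for every $r$, and Mansour and Vainshtein \cite{MV} showed how to compute it. Brignall, Huczynska and Vatter \cite{BHV} traced this algebraicity to the presence of only finitely many simple permutations. Nakamura and Zeilberger \cite{NakZ} gave polynomial-time recurrences for increasing patterns.

For our two patterns the case $r=0$ is classical. Stankova \cite{Stankova} proved that $s_n(2413)=s_n(1342)$, and B\'ona \cite{Bona1342} found the algebraic series $F_{1342,0}$, from which
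\begin{equation}\label{eq:bona}
 s_n(1342)=s_n(2413)\sim \frac{64}{243\sqrt{\pi}}\,8^n n^{-5/2}.
\end{equation}
For $r\ge1$, Conway and Guttmann \cite{CG} computed initial terms for all patterns of length four and conjectured asymptotics from them. B\'ona and Burstein \cite{BB} and Waite \cite{Waite1,Waite2} compare $s_n^{(r)}(\sigma)$ with $s_n(\sigma)$ for families of patterns generalizing $321$ and $231$. We know of no earlier proof that $s_n^{(r)}(1342)$ or $s_n^{(r)}(2413)$ is P-recursive for any $r\ge1$. We prove that both generating functions are algebraic for all $r$ (Theorem \ref{thm:main}), and that both sequences are asymptotic to constant multiples of $8^nn^{r-5/2}$ (Theorem \ref{thm:asym}).

Our starting point is the method of enumeration schemes of Zeilberger \cite{Zeil} and Vatter \cite{VatterES}, in the prefix form used by Baxter and Pudwell \cite{BP}. The latter authors observe that deletion of letters is poorly suited to counting copies, because one letter may lie in many of them. We avoid this difficulty by marking the letters that lie in copies, much as \cite{MV} isolates a kernel, and measuring all spacings relative to the marked letters. Closely related descriptions of the avoiders are the labeled trees of \cite{Bona1342} and \'Ulfarsson's ``protected tails'' \cite{Ulf}, which treat a family of patterns including $1342$.

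Section \ref{sec:stack} defines stack schemes and shows that their generating functions are algebraic. Section \ref{sec:marked} constructs stack schemes for marked permutations and deduces the main theorem. Section \ref{sec:asym} uses the same schemes to obtain the asymptotics.

\section{An Overview of Stack Schemes}\label{sec:stack}

The letters of a prefix cut the unread values into intervals, whose sizes form the \emph{spacing vector}. The schemes of \cite{BP} use this vector in two ways. Gap vector criteria are inequalities on it which show that the prefix has no valid completion. A reversible deletion forgets a letter of the prefix, and so replaces two components by their sum. We will apply tests and additions of this kind to a stack of unbounded height.

\subsection{An Example}\label{sec:example}

Suppose we wish to avoid $1423$. Once letters $a<c$ have been read in that order, the unread values between them must be read in decreasing order. The unread values above the smallest read letter therefore fall into \emph{blocks}, each of which must be read from the top down. We may forget the prefix and keep only the list $(a_1,\dots,a_k)$ of block sizes, lowest block first. There are two kinds of move.
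\begin{itemize}
\item $N_i$, for $i\ge0$: read a new minimum which skips $i$ values. This prepends $i$ ones to the list.
\item $M_j$, for $1\le j\le k$: read the largest letter of block $j$. This replaces $a_1,\dots,a_j$ by the single entry $a_1+\dots+a_j-1$, which is dropped if it is zero.
\end{itemize}
For example, $526143$ is read by the moves $N_1N_2M_3N_0M_1M_1$ and passes through the lists $(1)$, $(1,1,1)$, $(2)$, $(2)$, $(1)$. The avoiders of length $n$ correspond bijectively to the sequences of $n$ moves from the empty list to itself. This is the case $m=0$ of Proposition \ref{prop:1423} below. For $m>0$ the entries of the list become vectors.

\subsection{Formal Definition of a Stack Scheme}

Fix $h\ge1$ and a finite set of labels. A \emph{frame} is a pair $(\lambda,\vec g)$, where $\lambda$ is a label and $\vec g\in\mathbb N^h$. Its \emph{type} is $(\lambda,S)$, where $S=\{i:g_i\ge1\}$ is the support of $\vec g$.

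\begin{definition}
A \emph{stack scheme} has finitely many states, including an initial state and a set of final states, and finitely many transitions. Each transition has a source state, a target state, a weight $1$ or $t$, and one of the following actions on a stack of frames.
\begin{enumerate}
\item \emph{Push} a prescribed frame.
\item \emph{Test} that the top frame has a prescribed type, and give it a prescribed label.
\item \emph{Merge} the top two frames, which must have prescribed types, into one frame with a prescribed label. The vectors are added.
\item \emph{Delete} one unit from the last nonzero component of the top frame, which must have a prescribed type with nonempty support.
\end{enumerate}
A \emph{computation} is a sequence of transitions that can be carried out in succession, starting from the empty stack. Its weight is the product of their weights. It is \emph{accepting} if it starts in the initial state and ends in a final state with a single frame, whose vector is $\vec0$.
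\end{definition}

In describing schemes we will let a transition depend on the types of the top two frames and on the set of all types in the stack. This adds no power. Indeed, enlarge the label of each frame by a record of the original type of the frame directly beneath it and of the set of original types of all frames beneath it. Covered frames never change, so the record stays correct. A merged frame inherits the record of the lower frame, and the record for a pushed frame is found by first testing the old top frame. Note also that a prescribed vector can be added to the top frame by a push followed by a merge.

\subsection{Generating Functions}

We need the nested form of Artin approximation.

\begin{theorem}[Popescu \cite{Popescu}]\label{thm:popescu}
Suppose a finite system of polynomial equations over $\Q[x_1,\dots,x_N]$ has a solution $(y_1,\dots,y_e)$ with $y_i\in\Q[[x_1,\dots,x_{n_i}]]$ for given $n_i\le N$. Then it has a solution in which each $y_i$ is an algebraic power series in $\Q[[x_1,\dots,x_{n_i}]]$.
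\end{theorem}

The idea of combining this theorem with uniqueness of the solution is known from work on equations with catalytic variables; see \cite{NY}, and see \cite{BMJ} for the direct treatment of one equation in one such variable. It applies here because deletion acts only on the \emph{last} nonzero component.

\begin{proposition}\label{prop:alg}
If a stack scheme has a finite number $c_n$ of accepting computations of weight $t^n$ for each $n$, then $\sum_n c_nt^n$ is algebraic over $\Q(t)$.
\end{proposition}

\begin{proof}
Order the variables as $w,t,u_1,\dots,u_h$. For $\alpha=(p,q,\lambda,S)$, consider the computations from state $p$ to state $q$ which end with a single frame, of type $(\lambda,S)$. Let $X_\alpha$ be the sum of their weights, where a computation with $e$ transitions and final vector $\vec g$ receives the extra factor $w^eu_1^{g_1}\cdots u_h^{g_h}$. If $S\neq\emptyset$ and $j=\max S$, then $X_\alpha$ is divisible by $u_j$ and does not involve $u_{j+1},\dots,u_h$. Hence
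\begin{equation}\label{eq:split}
 X_\alpha=u_jY_\alpha+u_j^2Z_\alpha,\qquad Y_\alpha\in\Q[[w,t,u_1,\dots,u_{j-1}]],
\end{equation}
where $Z_\alpha$ is a power series.

Classify these computations by their last transition. Apart from $w$ times the weight of that transition, the contributions are as follows. No action empties the stack, so a final push is the whole computation and contributes a monomial. A final test contributes some $X_\beta$. A final deletion contributes some $Y_\beta$ if it shrinks the support, and some $u_jZ_\beta$ if it does not.

For a final merge, cut the preceding computation at the last moment when the stack has height one. From then until the final merge, the bottom frame is neither inspected nor changed. The second part is therefore itself a computation ending with one frame, and the merge contributes products $X_\beta X_\gamma$. Altogether we obtain polynomials $P_\alpha$ with
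\begin{equation}\label{eq:system}
 X_\alpha=w\,P_\alpha(t,u,X,Y,Z).
\end{equation}

The system \eqref{eq:split}, \eqref{eq:system}, with the stated restriction on each $Y_\alpha$, has only one solution in power series. For suppose the $X$'s of two solutions agree modulo $w^e$, as they do for $e=0$. Since $Y_\alpha$ is free of $u_j$, equation \eqref{eq:split} shows that the $Y$'s and $Z$'s agree modulo $w^e$. Then \eqref{eq:system} shows that the $X$'s agree modulo $w^{e+1}$. By Theorem \ref{thm:popescu}, this unique solution is algebraic.

The series $A(w,t)$ for accepting computations is a finite sum of series $X_\alpha$ with $S=\emptyset$. It is algebraic and free of the $u_i$, so it is a root of a nonzero polynomial over $\Q[w,t]$. We may assume this polynomial is not divisible by $w-1$. By hypothesis $A\in\Q[w][[t]]$, so we may set $w=1$ and obtain a nontrivial equation for $A(1,t)=\sum_nc_nt^n$.
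\end{proof}

\section{Schemes for Marked Permutations}\label{sec:marked}

From now on $\sigma$ is $1423$ or $2413$. We first reduce the problem to a condition that can be checked one letter at a time, and then treat the two patterns in turn.

\subsection{Marks and Zones}

Fix a permutation $\tau$ of length $m\ge0$. A \emph{marked permutation} is a permutation with $m$ distinguished letters. Let $H_{\sigma,\tau}(t)$ count, by length, the marked permutations in which the marked letters form a copy of $\tau$ and every copy of $\sigma$ consists entirely of marked letters.

Define the \emph{zone} $z(x)$ of a letter $x$ to be $2j-1$ if $x$ is the $j$th smallest marked letter, and $2j$ if $x$ is unmarked and exceeds exactly $j$ marked letters. Zones increase weakly with value, and they decide every comparison involving a marked letter. A scheme will refer to a marked letter by its zone. Call a marked permutation \emph{tame} if, in every copy of $\sigma$, the letters playing the roles of $2$ and $3$ are both marked.

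\begin{lemma}\label{lem:zones}
A marked permutation $\pi$ is counted by $H_{\sigma,\tau}$ if and only if it is tame and the word $z(\pi_1)\cdots z(\pi_n)$ has the following properties:
\begin{enumerate}
\item its odd entries are $2\tau_1-1,\dots,2\tau_m-1$, in this order;
\item no subsequence order-isomorphic to $\sigma$ has an even entry.
\end{enumerate}
\end{lemma}

\begin{proof}
The first property says that the marked letters form a copy of $\tau$. A subsequence of the zone word order-isomorphic to $\sigma$ comes from a copy of $\sigma$, so the conditions are necessary. Conversely, a copy whose $2$ and $3$ are marked occupies four different zones. By the second property all of its letters are then marked.
\end{proof}

These two properties prescribe one subsequence and forbid finitely many others. They are therefore checked by a deterministic finite automaton $\mathcal A$, whose state we may assume tells which marked letters have been read. Both schemes below carry the state of $\mathcal A$ and feed it the zone of each letter read. It remains for them to enforce tameness.

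\subsection{The Pattern $1423$}

Suppose a prefix has been read. Two unread letters $x<y$ are \emph{linked} if there are read letters $a$ and $c$, with $a$ before $c$, such that $a<x<y<c$. This relation is convex: if $x<y$ are linked, so are any two unread letters of $[x,y]$. Call an unread letter $x$ \emph{free} if, for every larger letter $y$ linked to it, both $x$ and $y$ are marked. A marked permutation is tame exactly when each letter is free at the moment it is read.

Let $\mu$ be the smallest read letter, with $\mu=n+1$ at the start. We maintain the following invariant: the unmarked unread letters above $\mu$ form \emph{blocks} $B_1<\dots<B_k$, and two of them are linked if and only if they lie in the same block. Let $N(B)$ be the set of unread marked letters linked to at least one letter of $B$.

\begin{lemma}\label{lem:1423}
Suppose the invariant holds, and let $x$ be unread.
\begin{enumerate}
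\item[(a)] If $x<\mu$, then $x$ is free. Reading it turns each unmarked letter between $x$ and $\mu$ into a singleton block with $N=\emptyset$.
\item[(b)] If $x\in B_j$, then $x$ is free if and only if $x=\max B_j$ and no letter of $N(B_j)$ exceeds $x$.
\item[(c)] If $x>\mu$ is marked, let $B_1,\dots,B_j$ be the blocks lying entirely below $x$. Then $x$ is free if and only if $j=k$ or $x\notin N(B_{j+1})$.
\end{enumerate}
Reading a free $x$ in case (b) or (c) replaces $B_1,\dots,B_j$ by $B=(B_1\cup\dots\cup B_j)\setminus\{x\}$, which is omitted if empty. The set $N(B)$ consists of the unread marked letters lying in $(\mu,x)$ or in $N(B_1)\cup\dots\cup N(B_j)$. In all three cases the other blocks and their sets $N$ are unchanged, and the invariant is preserved.
\end{lemma}

\begin{proof}
Letters below $\mu$ are linked to nothing, and reading a new minimum creates no links. This gives (a).

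In (b), $x$ is linked to no larger unmarked letter exactly when $x=\max B_j$. In that case, by convexity, a marked $y>x$ lies in $N(B_j)$ exactly when it is linked to $x$.

In (c), if $x$ is linked to a larger unmarked letter, then it is linked to the least unmarked unread letter above it, which lies in $B_{j+1}$. Conversely, let $x\in N(B_{j+1})$. If this block lies above $x$, then $x$ is not free. If it has letters on both sides of $x$, then $x$ is linked to $\max B_{j+1}$ by convexity, and again is not free. The last remark also shows that $B_{j+1}$ lies above $x$ whenever $x$ is free.

Now read a free $x>\mu$. The effect on links is to link all pairs of unread letters in $(\mu,x)$. The unmarked ones among these letters form $B$, and none of them was linked to a later block. This gives the new blocks and the formula for $N(B)$, once we note that in case (b) any marked letter linked to $x$ itself lies in $(\mu,x)$. Finally, in case (c) the letter $x$ belonged to no $N(B_i)$ with $i>j$, since it was free.
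\end{proof}

\begin{proposition}\label{prop:1423}
There is a stack scheme whose accepting computations of weight $t^n$ are in bijection with the marked permutations of length $n$ counted by $H_{1423,\tau}$.
\end{proposition}

\begin{proof}
Index the components of vectors by the zones, in increasing order. The scheme first pushes a bottom frame $(\bot,\vec0)$. Above this it keeps one frame for each block $B$, with $B_1$ on top. The label is $N(B)$, and the vector counts the letters of $B$ in each zone. Thus it is the spacing vector of $B$ relative to the marked letters. The state holds $z(\mu)$, initially $2m$. A letter $x$ is read in one of three ways, matching Lemma \ref{lem:1423}.
\begin{enumerate}
\item[(a)] Choose $z(x)\le z(\mu)$. Push any number of frames with label $\emptyset$ whose vectors are unit vectors in even zones of $[z(x),z(\mu)]$, in weakly decreasing order of zone. Replace $z(\mu)$ by $z(x)$.
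\item[(b)] Merge the top $j$ block frames, for any $j\ge1$. The last nonzero component gives $z(x)$. Check the condition on $N(B_j)$ and apply a deletion.
\item[(c)] Let $x$ be the next marked letter, provided $z(x)>z(\mu)$. Merge the block frames whose supports lie below $z(x)$, and check the condition on $N(B_{j+1})$.
\end{enumerate}
In (b) and (c) the new label is the one given by Lemma \ref{lem:1423}. A block frame whose vector becomes zero is merged into the frame beneath it, whose label is kept. The choices listed determine the transitions, and we give exactly one transition for each letter the weight $t$. The scheme may stop between letters if only the bottom frame remains and $\mathcal A$ accepts.

By Lemmas \ref{lem:zones} and \ref{lem:1423}, each marked permutation counted by $H_{1423,\tau}$ yields an accepting computation. Conversely, take an accepting computation. The pushes and unmarked minima in its steps of kind (a) list the unmarked letters from largest to smallest, with their zones. This determines $n$ and the marked values. Each step then identifies the letter being read, and every letter is read once, so we recover a unique marked permutation. By induction using Lemma \ref{lem:1423}, the stack always describes its blocks and each letter is free when read. By Lemma \ref{lem:zones} it is counted by $H_{1423,\tau}$.
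\end{proof}

\subsection{The Pattern $2413$}\label{sec:2413}

Call a read letter $b$ a \emph{floor} of an unread letter $y$ if $b<y$ and some letter $d>y$ was read after $b$. Reading a letter $x<b$ at this point produces the copy $b\,d\,x\,y$ of $2413$, and every copy arises in this way. Let $f(y)$ be the largest unmarked floor of $y$ and $f^*(y)$ the largest marked floor, each being $0$ if there is none. A marked permutation is tame exactly when each letter $x$, at the moment it is read, satisfies
\begin{enumerate}
\item[(F1)] $x>f(y)$ for every unread $y$, and
\item[(F2)] $x>f^*(y)$ for every unmarked unread $y$.
\end{enumerate}

A \emph{gap} is a maximal nonempty interval of unread values. All letters of a gap have the same floors. Let $\ell$ be the letter read last, with $\ell=n+1$ at the start. A gap is \emph{lower} or \emph{upper} according as it lies below or above $\ell$. Two facts follow from the definition of a floor. Every read letter below a lower gap is a floor of that gap. Reading $x$ does not change the floors of letters above $x$.

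A gap is \emph{detached} if it is the lowest gap, or if an unmarked read letter lies between it and the next gap beneath it. Cutting the list of lower gaps just before each detached one divides it into \emph{clusters}. Let $U_1<\dots<U_k$ be the upper gaps, and set $f(U_0)=\ell$ and $f(U_{k+1})=0$.

\begin{lemma}\label{lem:2413}
Suppose every letter read so far satisfied (F1). Then
\[
 \ell>f(U_1)\ge f(U_2)\ge\dots\ge f(U_{k+1}).
\]
An unread letter satisfies (F1) if and only if either it lies in an upper gap, or it lies in the highest cluster and that cluster is above $f(U_1)$.
\end{lemma}

\begin{proof}
The floors of the upper gaps did not change when $\ell$ was read, so $f(U_i)<\ell$ by (F1). Thus an unmarked floor of $U_{i+1}$ lies below $U_i$. It was followed by a letter above $U_{i+1}$, so it is a floor of $U_i$ too. This proves the inequalities.

All values of $f$ on unread letters are below $\ell$, so letters in upper gaps satisfy (F1). On a cluster, $f$ is the largest unmarked read letter below that cluster, or $0$. Hence a letter in a lower gap exceeds $f$ on all clusters exactly when it lies in the highest one. It exceeds $f$ on all upper gaps exactly when it exceeds $f(U_1)$, and $f(U_1)$ cannot lie inside a cluster.
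\end{proof}

For $1\le i\le k+1$, let $K_i$ be the set of clusters between $f(U_i)$ and $f(U_{i-1})$. Each cluster belongs to exactly one $K_i$.

Write $Z(G)$ for the set of zones met by a gap $G$. The \emph{profile} of a cluster is the list of the sets $Z(G)$ for its gaps, from lowest to highest. Consecutive gaps of a cluster have a marked letter between them, so a cluster has at most $m+1$ gaps and there are finitely many profiles. Order the profiles by the sum of their least and greatest zones, breaking ties arbitrarily.

\begin{lemma}\label{lem:profiles}
If a cluster $C$ lies below a cluster $C'$, then the profile of $C$ precedes or equals that of $C'$.
\end{lemma}

\begin{proof}
Every zone of $C$ is at most every zone of $C'$. So the sum is strictly smaller for $C$ unless both clusters lie within one and the same zone, which must be even. In that case each is a single gap, and the profiles are equal.
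\end{proof}

\begin{proposition}\label{prop:2413}
There is a stack scheme whose accepting computations of weight $t^n$ are in bijection with the marked permutations of length $n$ counted by $H_{2413,\tau}$.
\end{proposition}

\begin{proof}
We first encode all marked permutations by sequences of choices, following the insertion encoding of \cite{ALR}. Begin by choosing the set of zones that occur, which must include all odd zones. This is $Z(G)$ for the single initial gap; if it is empty there is no gap. To read a letter $x$, choose a gap $G$ and a zone $z(x)\in Z(G)$. The letter splits $G$ into parts $G^-<x<G^+$. The sets $Z(G^-)$ and $Z(G^+)$ consist of the zones of $G$ below and above $z(x)$ respectively, and if $z(x)$ is even we choose for each set whether to add $z(x)$ to it. A part with no zones is empty. The sequences of choices that end with no gaps correspond bijectively to marked permutations. Floors, clusters and profiles at any stage depend only on the choices made so far. It therefore suffices to build a scheme which carries out exactly those choices that satisfy (F1) and (F2).

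Index the components of vectors by the profiles, in the order above. The stack has $k+1$ frames, numbered from the top. The vector of frame $i$ counts the clusters of $K_i$ by profile. For $i\le k$ its label records $Z(U_i)$, $f^*(U_i)$, and whether $U_i$ is detached. The bottom frame has label $\bot$. By Lemma \ref{lem:profiles}, a deletion removes the highest cluster of $K_1$, and the type of the top frame reveals its profile.

For a letter $y$ in a lower gap, $f^*(y)$ is the largest read marked letter below $y$. For upper gaps it is in the label. So (F2) can be checked from $z(x)$, the state of $\mathcal A$, and the set of types in the stack.

Detachment is updated by a fixed rule. A nonempty $G^-$ is detached if and only if $G$ was. The first gap $W$ above $x$ is detached if and only if $x$ is unmarked, or $G^-$ is empty and $G$ was detached, or $G^+$ is empty and $W$ was already detached. Other gaps are unaffected.

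By Lemma \ref{lem:2413} there are two ways to satisfy (F1).

\emph{Case 1: $G=U_j$.} The gaps $U_1,\dots,U_{j-1}$ and $G^-$ become lower gaps. To \emph{append} such a gap, proceed as follows. If it is detached, add to the top frame a new cluster consisting of that gap. If not, delete the highest cluster from the top frame and add it back with the gap attached.

For $i=1,\dots,j-1$, append $U_i$ and then merge the top two frames, keeping the lower label. Next append $G^-$ if it is nonempty. If $G^+$ is nonempty, it has the same floors as $U_j$ and replaces $U_j$ in the top label. Otherwise merge once more, keeping the lower label.

We must check that the highest cluster is in the top frame whenever a gap is attached to it. This is clear after the first gap has been appended. If the first gap is not detached, then neither is $U_1$. No unmarked read letter then lies between the highest cluster and $U_1$, so that cluster is above $f(U_1)$ and belongs to $K_1$.

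\emph{Case 2: $G$ is in the highest cluster $C$, and $C\in K_1$.} Delete $C$ from the top frame, keeping its profile in the state. After $x$ is removed from $C$, the gaps below $x$ form a cluster $C^-$, possibly empty. The gaps above $x$ become new upper gaps $W_1<\dots<W_p$, where $0\le p\le m+1$. They share the value of $f$ that $C$ had, and $f^*(W_i)$ is the largest marked letter below $W_i$ read before $x$. Push frames with zero vectors and the labels of $W_p,\dots,W_1$, in this order. Then add $C^-$, if nonempty, to the top frame.

In both cases the resulting stack describes the new upper gaps and the new sets $K_i$. The choices determine the transitions, and we give exactly one transition for each letter the weight $t$. The scheme may stop between letters if no gaps remain and $\mathcal A$ accepts. Lemma \ref{lem:zones} completes the proof.
\end{proof}

\subsection{Algebraicity}

Call a letter of a permutation \emph{essential} if it lies in a copy of $\sigma$. We can now assemble the main result.

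\begin{theorem}\label{thm:main}
Let $\sigma$ be any of the ten patterns symmetric to $1342$ or $2413$. For every $r\ge0$ the series $F_{\sigma,r}(t)$ is algebraic over $\Q(t)$. In particular, $s_n^{(r)}(\sigma)$ is P-recursive.
\end{theorem}

\begin{proof}
By symmetry we may take $\sigma$ to be $1423$ or $2413$. Propositions \ref{prop:alg}, \ref{prop:1423} and \ref{prop:2413} show that every $H_{\sigma,\tau}$ is algebraic. Let $T$ be the set of permutations which have exactly $r$ copies of $\sigma$ and in which every letter is essential. They have length at most $4r$, so $T$ is finite.

Marking the essential letters of a permutation with exactly $r$ copies gives a marked permutation counted by $H_{\sigma,\tau}$ for one $\tau\in T$. Conversely, a marked permutation counted by such an $H_{\sigma,\tau}$ has exactly $r$ copies, and its marked letters are precisely its essential ones. Hence $F_{\sigma,r}=\sum_{\tau\in T}H_{\sigma,\tau}$.
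\end{proof}

If instead $\tau$ avoids $\sigma$, then $H_{\sigma,\tau}$ counts the $\sigma$-avoiding permutations with one distinguished copy of $\tau$. This gives a second application.

\begin{corollary}
For $\sigma$ as in Theorem \ref{thm:main} and any pattern $\tau$, the total number of copies of $\tau$ in the $\sigma$-avoiding permutations of length $n$ has an algebraic generating function.
\end{corollary}

\section{Asymptotic Enumeration}\label{sec:asym}

Fix $r\ge1$ and $\sigma\in\{1423,2413\}$, and write $s_n=s_n(\sigma)$. Constants in this section may depend on $r$. Our first two lemmas find the order of magnitude of $s_n^{(r)}(\sigma)$. They are comparisons of the kind studied in \cite{BB,Waite1,Waite2}, and we claim no priority for any case covered there. The third lemma, together with Theorem \ref{thm:main}, turns the order of magnitude into a limit.

To \emph{inflate} a letter by a pattern is to replace it by a copy of that pattern occupying an interval, that is, consecutive positions and consecutive values. The letters that a copy of $\sigma$ takes from such an interval form an interval of $\sigma$.

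\begin{lemma}\label{lem:lower}
There is a constant $c>0$ such that $s_n^{(r)}(\sigma)\ge c\,n^rs_n$ for all large $n$.
\end{lemma}

\begin{proof}
Take an avoider of length $n'=n-3r$ and inflate $r$ of its letters by $\sigma$. If $\sigma=1423$, require these letters to be left-to-right minima. The pattern $2413$ has no interval of size two or three. The only such intervals in $1423$ are $23$ and $423$, and both are preceded by a smaller letter. So no copy of $\sigma$ takes exactly two or three letters from an inflated interval. A copy taking at most one letter from each would give a copy in the avoider. Hence the result has exactly $r$ copies, and it determines the avoider and the chosen letters. By \eqref{eq:bona} this proves the lemma for $2413$.

For $1423$ we need many left-to-right minima. Given an avoider of length $n'-1$ and a position $i$, insert after position $i$ a letter just below the minimum of the first $i$ letters. The new letter is a left-to-right minimum, so it could only be the $1$ of a copy. The old minimum would serve equally well in that role, so the result avoids $1423$. The result and its new letter determine the original avoider and $i$. Thus the avoiders of length $n'$ have at least $(n'-1)s_{n'-1}\ge c'n's_{n'}$ left-to-right minima in total, for some $c'>0$. None has more than $n'$, so a proportion at least $c'/2$ of them have at least $c'n'/2$. The lemma follows.
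\end{proof}

\begin{lemma}\label{lem:upper}
We have $s_n^{(r)}(\sigma)=O(n^rs_n)$.
\end{lemma}

\begin{proof}
We take the schemes with $m=0$ and add \emph{exceptional} moves, which read a letter too early and discard the constraints it violates. Let $R_e(n)$ be the number of sequences of $n$ moves from the starting list to the final list in which exactly $e$ moves are exceptional. Then $R_0(n)=s_n$. For each pattern we will show that
\begin{equation}\label{eq:relax}
 s_n^{(r)}(\sigma)\le\sum_{e=0}^rR_e(n)
 \qquad\text{and}\qquad
 R_e(n)\le Cn\sum_{i=0}^{2r}R_{e-1}(n+i)\quad(e\ge1).
\end{equation}
The lemma then follows from \eqref{eq:bona} by induction on $e$.

\emph{The pattern $1423$.} To the moves of Section \ref{sec:example} add $M_{j,q}$, for $1\le q\le\min(r,a_j-1)$. It reads the letter of block $j$ that has $q$ larger letters in that block. These $q$ letters become singleton blocks, and the other unread letters of the first $j$ blocks become one block. Thus, with $a=a_1+\dots+a_j$, the entries $a_1,\dots,a_j$ are replaced by $a-1-q$ (dropped if zero) followed by $q$ ones.

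Under these rules, two letters in the same block are still always linked. So a letter read with $q$ larger letters in its block is the $2$ of at least $q$ copies. A permutation with $r$ copies can therefore be read with at most $r$ exceptional moves, and the moves determine it. This is the first inequality.

For the second, consider the first exceptional move $M_{j,q}$ of a sequence. Think of each $N_i$ as prepending its ones one at a time. Among the ones from which the entry $a_j$ descends, let $\omega$ be the oldest. From the creation of $\omega$ until the exceptional move, the entries to its right are untouched, since otherwise $a_j$ would have an older ancestor. Prepend $q$ extra ones just before $\omega$ is prepended, as part of the same move, and replace $M_{j,q}$ by $M_j$ followed by $q$ moves $M_1$. This reaches the same list as $M_{j,q}$ did, so the remaining moves can be kept. The new sequence has $n+q$ moves, of which $e-1$ are exceptional. Given $q$ and the position of $M_j$, we can locate $\omega$ and recover the old sequence.

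\emph{The pattern $2413$.} With no marks, every cluster is a single gap. The stack is the list $(a_1,\dots,a_{k+1})$ with $a_i=|K_i|$, which starts as $(1)$ and ends as $(0)$. Let $\varepsilon,\delta\in\{0,1\}$ indicate whether $G^-$ and $G^+$ are nonempty. Write $[a,b]_0$ for the single entry $a+b$. For $d\ge1$ write $[a,b]_d$ for $a,0,\dots,0,b$ with $d-1$ zeros. Consider the following moves.
\begin{itemize}
\item $V_{j}^{\varepsilon,\delta}$, for $1\le j\le k$, replaces $a_1,\dots,a_{j+1}$ by
\[
 [\,a_1+\dots+a_j+j-1+\varepsilon,\ a_{j+1}]_\delta .
\]
\item $L_{p,q}^{\varepsilon,\delta}$, for $p,q\ge0$ with $p\le k$, $p+q\le r$ and $a:=a_1+\dots+a_{p+1}>q$, replaces $a_1,\dots,a_{p+1}$ by $[\varepsilon,\ a-q-1]_{p+q+\delta}$.
\end{itemize}
The moves $V_j$ and $L_{0,0}$ are Cases 1 and 2 of Proposition \ref{prop:2413}. The moves $L_{p,q}$ with $p+q\ge1$ are exceptional.

To read a permutation with $r$ copies, give each upper gap a \emph{nominal floor}, which is a read letter or $0$, and use these in place of $f$ to define the $K_i$. If the next letter $x$ lies in $U_j$, apply $V_j$ and let $G^+$ inherit the nominal floor of $U_j$. Suppose instead that $x$ lies in a lower gap $G$. Let $q$ be the number of lower gaps above $G$, and let $U_1,\dots,U_p$ be the upper gaps with nominal floors above $G$. Give these $p+q$ gaps and $G^+$ the nominal floor $f(G)$. The effect on the list is $L_{p,q}$.

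By induction, the nominal floors lie below $\ell$, decrease weakly from $U_1$ to $U_k$, and never exceed the true values of $f$. So each of the $p+q$ gaps yields a copy of $2413$ with $x$ as its $1$. Hence $p+q\le r$, and at most $r$ moves are exceptional. The moves determine the permutation, which gives the first inequality.

For the second, replace the first exceptional move $L_{p,q}^{\varepsilon,\delta}$ by the following ordinary moves, which have the same total effect. Apply $V_1^{0,0}$ a total of $p$ times, adding up the first $p+1$ entries. Apply $L_{0,0}^{0,0}$ a total of $q$ times, leaving the first entry equal to $a-q\ge1$. Finish with $p+q+\delta-1$ moves $L_{0,0}^{1,1}$ and one move $L_{0,0}^{\varepsilon,1}$. The sequence grows by at most $2r$ moves, and the old one is recovered from the position of the replacement and $(p,q,\varepsilon,\delta)$. This proves \eqref{eq:relax}.
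\end{proof}

\begin{lemma}\label{lem:aperiodic}
The series $F_{\sigma,r}$ has radius of convergence $1/8$, and $t=1/8$ is its only singularity on the circle of convergence.
\end{lemma}

\begin{proof}
The radius is given by Lemmas \ref{lem:lower} and \ref{lem:upper}, and $1/8$ is a singularity by Pringsheim's theorem. Neither pattern has a decreasing interval of size two. So inflating an inessential letter by a decreasing pattern creates no copies.

Call a permutation \emph{reduced} if it has no two inessential letters $\pi_i,\pi_{i+1}$ with $\pi_i=\pi_{i+1}+1$. Each permutation with $r$ copies arises in exactly one way from a reduced one by such inflations. Hence
\[
 F_{\sigma,r}(t)=\sum_{m=0}^{4r}t^m\,D_m\!\left(\frac{t}{1-t}\right),
\]
where $D_m$ counts the reduced permutations with $r$ copies and $m$ essential letters by their number of inessential letters. All coefficients are nonnegative and the left side converges for $0<t<1/8$, so each $D_m$ has radius of convergence at least $1/7$. If $|t|=1/8$ and $t\ne1/8$, then $|t/(1-t)|<1/7$, and the right side is analytic at $t$.
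\end{proof}

\begin{theorem}\label{thm:asym}
For $\sigma$ as in Theorem \ref{thm:main} and every $r\ge0$, there is a constant $C_{\sigma,r}>0$ such that
\[
 s_n^{(r)}(\sigma)\sim C_{\sigma,r}\,8^n\,n^{r-5/2}.
\]
\end{theorem}

\begin{proof}
The case $r=0$ is \eqref{eq:bona}. If an algebraic series has a single singularity $\rho$ on its circle of convergence, then its coefficients are asymptotic to $C\rho^{-n}n^\theta$ for some $C\ne0$ and rational $\theta$ \cite[Theorem VII.8]{FS}. By Theorem \ref{thm:main} and Lemma \ref{lem:aperiodic}, this applies with $\rho=1/8$. Lemmas \ref{lem:lower} and \ref{lem:upper} force $\theta=r-5/2$ and $C>0$.
\end{proof}

\section{Conclusions and Future Directions}

Theorem \ref{thm:main} settles the Noonan--Zeilberger conjecture for every $r$ and every pattern symmetric to $1342$ or $2413$, and Theorem \ref{thm:asym} gives the asymptotic form of these sequences. The proof forgets every unmarked letter of the prefix. What survives is a stack of spacing vectors, and the nested way in which their components are used up forces algebraicity.

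The equations \eqref{eq:split} and \eqref{eq:system} can be written down mechanically, but our use of Theorem \ref{thm:popescu} yields neither the minimal polynomial of $F_{\sigma,r}$ nor the constant $C_{\sigma,r}$. B\'ona's series $F_{1342,0}$ lies in $\Q(t,\sqrt{1-8t})$, and we do not know whether this remains true for $r\ge1$. It is also natural to ask whether $C_{\sigma,r}=C_{\sigma,0}\,\gamma_\sigma^{\,r}/r!$ for some $\gamma_\sigma$, as one would expect if the $r$ copies were asymptotically independent.

Stack schemes can only produce algebraic series. They therefore cannot count, for example, the permutations avoiding $1432$ or $2143$, and a treatment of those patterns would need other operations on the stack.

\end{document}
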